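\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}

\title{Short Proofs for the $s$-Semi-Random Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the $s$-semi-random process, Builder joins a random vertex to one of $s$ random candidates. Akhmejanova and Kupavskii found the hitting times of several spanning properties in this process. They also proved a lower bound for all fixed cliques and matched it for $K_3$ and $K_4$. We give short proofs of these three theorems. Our clique strategy covers $K_3$ and $K_4$ for all $s$ at once, and it also confirms their conjectured hitting time for every $K_d$ when $s\ge n^{1-1/d}$.
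\end{abstract}

\tableofcontents

\section{Introduction}

A graph built from uniformly random edges needs order $n\log n$ of them to become connected, because its last isolated vertices are hard to hit \cite{ER}. If a player chooses one end of every edge, as in the semi-random process \cite{BHKPSS}, linearly many edges suffice. Akhmejanova and Kupavskii \cite{AK} introduced a family of processes between these extremes and measured how much a given amount of choice is worth.

Their upper bounds treat the properties, and several ranges of the parameter, one at a time. We show that these distinctions are unnecessary. The upper bounds for spanning properties rest on one coupon-collector estimate, and those for cliques on one second-moment argument. The lower bound for cliques is a short induction. Beyond elementary probability, the only result we quote is P\'osa's classical booster lemma.

\subsection{Model definitions and notation}

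Let $1\le s\le n-1$, and let $G_0^s$ be the edgeless graph on $[n]$. In round $t$, independently of the past, Builder is shown a uniform vertex $u_t$ and a uniform $s$-subset $S_t$ of $[n]\setminus\{u_t\}$. He picks $v_t\in S_t$ and adds $u_tv_t$ to obtain $G_t^s$. Repeated edges count once. His choice may depend on the history and on private randomness.

For an increasing property $\mathcal P$, an upper bound $\tau(\mathcal P,s)\le m$ says that under some strategy $G_m^s\in\mathcal P$ with high probability (whp), that is, with probability tending to $1$ as $n\to\infty$. A lower bound says that every strategy whp fails to reach $\mathcal P$ before the stated time. The parameter $s$ may depend on $n$, and no implied constant depends on $s$.

\subsection{Previous work}

Theorems~\ref{thm:span}--\ref{thm:small} below are due to Akhmejanova and Kupavskii \cite{AK}. We assume none of their lemmas, but we keep several of their ideas. Lemma~\ref{lem:unseen} is theirs and is reproved for completeness. Building an expander and then adding boosters is their plan for Hamiltonicity. Starting a clique from about $n/s$ centers, and obtaining independent edges by Poissonization, also come from \cite{AK}. So does the choice between deleting an edge and deleting a vertex in Lemma~\ref{lem:count}, which they express through vertex covers.

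Ben-Eliezer et al.\ \cite{BHKPSS} simulated random $k$-out graphs in the case $s=n-1$. For Achlioptas processes, Krivelevich, Lubetzky and Sudakov \cite{KLS} used expanders and boosters, and selected an edge by looking at one end so that the other end stays uniform. Krivelevich and Sp\"ohel \cite{KS} studied small subgraphs, including $K_3$ and $K_4$, in those processes. Conlon, Fox, Grinshpun and He \cite{CFGH} studied the search for a clique in a hidden random graph, and bounded expected counts by an induction involving vertex covers. Related recursions appear in \cite{AEPS}.

\subsection{Our results}

We begin with spanning properties.

\begin{theorem}[Spanning properties]\label{thm:span}
Let $\mathcal P$ be connectivity, minimum degree at least $k$ for a fixed $k\ge1$, Hamiltonicity, or (for even $n$) the existence of a perfect matching. Then, uniformly in $1\le s\le n-1$,
\[
 \tau(\mathcal P,s)=\Theta\Bigl(n+\frac{n\log n}{s}\Bigr).
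\]
For connectivity and $s=o(\log n)$, the hitting time is $(1+o(1))\frac{n\log n}{s+1}$.
\end{theorem}

Two observations shorten the proof. If Builder merges arbitrary components instead of growing a giant one, a single inequality gives both the order and the sharp constant for connectivity. Also, a small modification of $S_t$ makes it independent of $u_t$. Builder can then generate uniformly random maps $[n]\to[n]$, and one union bound gives both the minimum degree and the expansion needed for a Hamilton cycle.

We turn to cliques. For fixed $d\ge3$, write
\[
 r_j=\binom d2-\binom j2,\qquad
 T_j=n^{2-d/r_j}s^{-r_{j+1}/r_j},\qquad
 M_d=\max_{1\le j\le d-1}T_j .
\]
Throughout, $\omega=\omega(n)$ is an arbitrary function tending to infinity.

\begin{theorem}[Clique lower bound]\label{thm:lower}
For all fixed $d\ge3$ and all $s$, we have $\tau(K_d,s)\ge M_d/\omega$.
\end{theorem}

The proof in \cite{AK} encodes the history of a clique in a certificate and counts certificates. We replace this by an induction over graphs with bounded independence number, a class closed under deleting vertices.

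\begin{theorem}[Triangles and $K_4$]\label{thm:small}
For $d\in\{3,4\}$ and all $s$, we have $M_d/\omega\le\tau(K_d,s)\le\omega M_d$. Explicitly,
\[
 M_3=\max\{ns^{-2/3},\,n^{1/2}\},\qquad
 M_4=\max\{n^{4/3}s^{-5/6},\,n^{6/5}s^{-3/5},\,n^{2/3}\}.
\]
\end{theorem}

In \cite{AK} there is one construction for $K_3$ and two more for $K_4$. We use a single strategy, whose analysis does not depend on which term of $M_d$ is largest. It gives the following further cases of the conjecture in \cite{AK} that $M_d$ is always the right scale.

\begin{theorem}[Clique upper bound]\label{thm:upper}
Fix $d\ge3$. If $M_d\le n$ or $sM_d\le n^{3/2}$, then $\tau(K_d,s)\le\omega M_d$. In particular, this bound holds whenever $s\ge n^{1-1/d}$.
\end{theorem}

\section{Preliminaries}

We take $n$ large and use natural logarithms. To \emph{skip} a round is to add any edge and disregard it. The set $B_t=\{u_t\}\cup S_t$ is a uniform $(s+1)$-subset of $[n]$. A uniform $a$-subset of an $N$-set misses a given set of $r$ elements with probability
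\begin{equation}\label{eq:miss}
 \binom{N-r}{a}\Big/\binom Na\le\Bigl(1-\frac rN\Bigr)^a .
\end{equation}

\begin{lemma}[Collecting coupons]\label{lem:coupon}
Let $a\ge1$. Suppose that Builder has at most $n$ tasks and that, whenever $r\ge1$ tasks remain, the next round completes one with conditional probability at least $1-(1-r/n)^a$, whatever the history. Then whp he finishes within $(1+o(1))(n+n(\log n)/a)$ rounds.
\end{lemma}

\begin{proof}
Since $(1-x)^a\le e^{-ax}\le1/(1+ax)$, the success probability is at least $1/g_r$, where $g_r=1+n/(ar)$. The total time is therefore stochastically dominated by a sum of independent geometric variables with means $g_1,\dots,g_n$. This sum has mean $(1+o(1))(n+n(\log n)/a)$. Its variance is at most $\sum_r g_r^2\le 2n+4n^2/a^2$, which is negligible compared with the squared mean. Apply Chebyshev's inequality.
\end{proof}

\begin{lemma}[Unseen vertex]\label{lem:unseen}
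Let $s\le\log n$, fix $0<\varepsilon<1$, and let $m=\lfloor(1-\varepsilon)n(\log n)/(s+1)\rfloor$. Then whp some vertex lies in none of $B_1,\dots,B_m$, and so is isolated under every strategy.
\end{lemma}

\begin{proof}
The number $Z$ of such vertices has mean $n(1-\frac{s+1}{n})^m=n^{\varepsilon+o(1)}$. Knowing that one vertex is outside $B_t$ only makes another more likely to be inside. Hence the indicators summing to $Z$ have nonpositive covariances, and $\operatorname{Var}Z\le\E Z$. By Chebyshev's inequality, $\Prob(Z=0)\le1/\E Z=o(1)$.
\end{proof}

Each property in Theorem~\ref{thm:span} excludes isolated vertices, and so takes at least $n/2$ rounds. This proves the lower bounds when $s>\log n$. For $s\le\log n$ they follow from Lemma~\ref{lem:unseen}, including the sharp one for connectivity.

\section{Basic spanning properties}

In this section we prove the upper bounds in Theorem~\ref{thm:span}.

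\subsection{Connectivity}

Builder joins two components whenever he can. He can do so unless $B_t$ lies inside one component.

Suppose there are $r+1$ components. Choose a vertex in each, and identify the chosen vertices. This leaves $n-r$ vertices. Since $s+1\ge2$, distinct $(s+1)$-sets that each lie inside a component remain distinct $(s+1)$-sets after the identification. Thus the round fails with probability at most
\[
 \binom{n-r}{s+1}\Big/\binom n{s+1}\le\Bigl(1-\frac rn\Bigr)^{s+1}.
\]
By Lemma~\ref{lem:coupon}, whp the graph is connected after $(1+o(1))\bigl(n+\frac{n\log n}{s+1}\bigr)$ rounds. This proves both upper bounds for connectivity.

\subsection{Fixed minimum degree}

\begin{lemma}[Random maps]\label{lem:map}
Builder can generate a uniformly random map $f\colon[n]\to[n]$ and build all the edges $vf(v)$ with $f(v)\ne v$. Whp this takes $O(n+n(\log n)/s)$ rounds.
\end{lemma}

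\begin{proof}
With probability $s/n$, form $S_t'$ from $S_t$ by replacing a uniformly chosen element with $u_t$. Otherwise put $S_t'=S_t$. Given $u_t$, every $s$-subset of $[n]$ equals $S_t'$ with probability $1/\binom ns$. So $S_t'$ is uniform and independent of $u_t$.

If $f$ is still undefined somewhere in $S_t'$, Builder takes the least such vertex $v$ and sets $f(v)=u_t$. If $v\ne u_t$, then $v\in S_t$ and he adds the edge. In all other cases he skips.

The round in which each vertex receives its value is determined by the sequence $(S_t')$, which is independent of $(u_t)$. Hence the values of $f$ are independent and uniform. The time bound follows from \eqref{eq:miss} and Lemma~\ref{lem:coupon} with $a=s$.
\end{proof}

\begin{lemma}[Expansion]\label{lem:expand}
Fix an integer $b\ge1$. In $O_b(n+n(\log n)/s)$ rounds, Builder can whp ensure that
\[
 |X\cup N(X)|>b|X|\qquad\text{whenever }1\le|X|\le\frac{n}{10b},
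\]
where $N(X)$ is the set of neighbors of vertices in $X$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:map} to obtain $2b$ independent random maps. If $X$ violates the inequality, then all the maps send $X$ into some set $Y\supseteq X$ of size $y=b|X|$. For given $X$ and $Y$, this has probability $(y/n)^{2y}$. The failure probability is therefore at most
\[
 \sum_{1\le y\le n/10}\binom ny2^y\Bigl(\frac yn\Bigr)^{2y}
 \le\sum_{1\le y\le n/10}\Bigl(\frac{2ey}{n}\Bigr)^y .
\]
The $y$th term tends to zero and is at most $(e/5)^y$, so the sum is $o(1)$.
\end{proof}

Taking $b=k$ and $|X|=1$ gives minimum degree at least $k$.

\subsection{Hamilton cycle and perfect matching}

Call a missing edge a \emph{booster} if adding it creates a Hamilton cycle or increases the maximum length of a path. We use the following standard form of P\'osa's lemma; a proof is given in \cite[Section~2.3]{KLS}.

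\begin{lemma}[P\'osa \cite{Posa}]\label{lem:posa}
Let $\ell\ge1$ be an integer. A connected non-Hamiltonian graph in which $|N(X)\setminus X|\ge2|X|$ for all $|X|\le\ell$ has at least $(\ell+1)^2/2$ boosters.
\end{lemma}

Builder first connects the graph and then applies Lemma~\ref{lem:expand} with $b=3$. Whp both steps succeed, and then every non-Hamiltonian supergraph on $[n]$ has at least $n^2/1800$ boosters, by Lemma~\ref{lem:posa} with $\ell=\lfloor n/30\rfloor$.

From now on he picks $v_t$ uniformly from $S_t$, so that each new edge is uniform. Until the graph is Hamiltonian, each round adds a booster with conditional probability at least $1/900$. At most $n$ boosters are needed, so whp $1000n$ further rounds suffice, by the law of large numbers. For even $n$, alternate edges of the cycle form a perfect matching. This completes the proof of Theorem~\ref{thm:span}.\hfill$\square$

\section{Local subgraph properties}

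Given a time scale $m$, put
\[
 q=\frac ns,\qquad p=\frac{ms}{n^2},\qquad\text{so that}\quad m=nqp .
\]
Roughly speaking, in $m$ rounds each vertex can request $q$ edges and receives each with probability $p$. Since $r_j-r_{j+1}=j$, we have
\begin{equation}\label{eq:mu}
 q^jn^{d-j}p^{r_j}=(m/T_j)^{r_j}\qquad(1\le j\le d-1).
\end{equation}
Also $T_js/n^2=(s^j/n^d)^{1/r_j}\le n^{-1/r_j}$, so $p=o(1)$ whenever $m\le M_d$.

\subsection{Triangles, \texorpdfstring{$K_4$}{K4} and larger cliques}

We first make the requests precise.

\begin{lemma}[Lists]\label{lem:lists}
Let $Q\ge n/s$ be an integer and let $0<p\le1/2$. Give each vertex $u$ a list $L(u)\subseteq[n]\setminus\{u\}$ of size at most $Q$. In an expected number of at most $4nQp$ rounds, Builder can build a random set of the pairs $(u,v)$ with $v\in L(u)$ that contains each pair independently with probability $p$.
\end{lemma}

\begin{proof}
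Pad all the lists to the same size $\ell=\min\{Q,n-1\}$; the added pairs will be disregarded. Builder picks $v_t$ uniformly from $S_t\cap L(u_t)$, and skips if this set is empty. The chance that it is nonempty does not depend on $u_t$, and by \eqref{eq:miss} it is at least $1-1/e>1/2$. By symmetry, the rounds that are not skipped give independent uniform samples from the $n\ell$ listed pairs.

Let $\theta=-\log(1-p)\le2p$. Builder stops after a Poisson number of samples, with mean $n\ell\theta$. The pairs are then sampled independent $\operatorname{Poisson}(\theta)$ numbers of times, so each appears independently with probability $1-e^{-\theta}=p$. The expected time is at most $2n\ell\theta\le4nQp$.
\end{proof}

Builder will generate a random $d$-partite graph part by part, and request an edge only if it can still belong to a clique. We choose the part sizes so that this graph is likely to contain a clique while the lists stay short.

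\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $m=M_d$. For $0\le i\le d-1$, put
\[
 n_i=\min\{qp^{-i},n\},\qquad a_i=n_ip^i=\min\{q,np^i\}.
\]
Then $1\le n_0\le n_1\le\cdots$ and $q=a_0\ge a_1\ge\cdots$. The hypothesis of the theorem says that $a_1p=\min\{m/n,(ms)^2/n^3\}\le1$, so
\begin{equation}\label{eq:small}
 a_ip\le1\qquad(i\ge1).
\end{equation}
The product $a_0\cdots a_{d-1}$ equals $q^jn^{d-j}p^{r_j}$ for some $1\le j\le d$. It is at least $1$, by \eqref{eq:mu} if $j<d$ and because $q\ge1$ if $j=d$. As the $a_i$ are nonincreasing, it follows that
\begin{equation}\label{eq:large}
 a_0\cdots a_{k-1}\ge1\qquad(0\le k\le d).
\end{equation}

Choose disjoint sets $V_0,\dots,V_{d-1}\subseteq[n]$ with $|V_i|=\lceil n_i/(2d)\rceil\le n_i$. Let $\Gamma$ be the random $d$-partite graph on these parts with edge probability $p$. For $u$ in a part later than $V_i$, let $L_i(u)$ consist of the vertices $x_i\in V_i$ for which there are $x_0\in V_0,\dots,x_{i-1}\in V_{i-1}$ such that
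\begin{equation}\label{eq:witness}
 x_0,\dots,x_i\text{ form a clique in }\Gamma,\quad\text{and}\quad ux_0,\dots,ux_{i-1}\in E(\Gamma).
\end{equation}
In particular, $L_0(u)=V_0$. Set $Q=\lceil d^22^dq\rceil$.

\medskip\noindent\emph{The strategy.}
In stage $i=0,\dots,d-2$, Builder generates the edges of $\Gamma$ between $V_i$ and the later parts. The lists $L_i(u)$ are known from the earlier stages. He applies Lemma~\ref{lem:lists} to those of size at most $Q$, giving all other vertices empty lists. He decides the remaining pairs of this stage by private coins with success probability $p$, without building them. Thus $\Gamma$ has the right distribution, and the expected total time is $O(nQp)=O(m)$.

If $K=(z_0,\dots,z_{d-1})\in V_0\times\dots\times V_{d-1}$ is a clique of $\Gamma$, then $z_i\in L_i(z_h)$ for all $i<h$. So Builder really builds $K$ provided that $|L_i(z_h)|\le Q$ for all $i<h$. Call such a clique \emph{good}. Let $X$ count the $d$-cliques of $\Gamma$, and let $Y\le X$ count the good ones.

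\medskip\noindent\emph{First moment.}
Condition on $K\subseteq\Gamma$ and fix $i<h$. We bound $|L_i(z_h)|$ by counting the sequences $(x_0,\dots,x_i)$ that satisfy \eqref{eq:witness} with $u=z_h$. Group them by $J=\{l:x_l\ne z_l\}$. The set $J=\varnothing$ contributes $1\le q$.

For $J\ne\varnothing$ there are at most $\prod_{l\in J}n_l$ candidates. Each $x_l$ with $l\in J$ needs $l$ edges to its predecessors and, unless $l=i$, an edge to $z_h$. These edges are distinct and lie outside $K$. So $J$ contributes, in expectation, at most
\[
 p^{|J|-1}\prod_{l\in J}n_lp^l=p^{|J|-1}\prod_{l\in J}a_l\le q .
\]
Here we used $a_l\le q$ for the least $l\in J$, and \eqref{eq:small} for the others. Hence $|L_i(z_h)|$ has conditional mean at most $2^dq$, and exceeds $Q$ with conditional probability at most $1/d^2$. There are fewer than $d^2/2$ pairs $i<h$, so $\E Y\ge\E X/2$.

\medskip\noindent\emph{Second moment.}
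Let $I\subseteq\{0,\dots,d-1\}$ have size $k$. Since the $n_i$ are nondecreasing, \eqref{eq:large} gives
\[
 w_I:=p^{\binom k2}\prod_{i\in I}|V_i|\ge(2d)^{-d}a_0\cdots a_{k-1}\ge(2d)^{-d}.
\]
Given $K\subseteq\Gamma$, the expected number of $d$-cliques meeting $K$ exactly in $\{z_i:i\in I\}$ is at most $\E X/w_I$. Summing over $I$ and then over $K$ yields $\E X^2\le(4d)^d(\E X)^2$. By the Cauchy--Schwarz inequality,
\[
 \Prob(Y>0)\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac{(\E X)^2}{4\,\E X^2}\ge\frac1{4(4d)^d}.
\]

Builder makes independent attempts until one succeeds. The expected number of attempts is $O(1)$, and each has expected length $O(m)$ given the earlier ones. By Markov's inequality, whp he finishes within $\omega m$ rounds.

Finally, if $s\ge n^{1-1/d}$, then $(T_j/n)^{r_j}=q^{r_{j+1}}n^{j-d}\le1$ for all $j$, because $q\le n^{1/d}$ and $r_{j+1}\le d(d-j)$. So $M_d\le n$ in this range.
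\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We always have $M_3\le n$. If $s\ge n^{1/2}$, then $M_4\le n^{11/12}$, and otherwise $sM_4\le n^{17/12}$. So Theorem~\ref{thm:upper} gives the upper bounds. The lower bounds are cases of Theorem~\ref{thm:lower}, which we prove next.
\end{proof}

\subsection{The lower bound for cliques}

Fix any strategy and an integer $m\ge1$ with $p\le1$. An \emph{embedding} of a graph $H$ is an injection $V(H)\to[n]$ that takes edges to edges; $H$ may have isolated vertices. Let $\nu(H)$ be the expected number of embeddings of $H$ into $G_m^s$.

\begin{lemma}\label{lem:count}
Let $k\ge1$ and $j\ge0$. If $H$ has $k+j$ vertices and no independent set of size $k+1$, then
\[
 \nu(H)=O_H\Bigl(n^kq^jp^{\,e(H)-\binom j2}\Bigr).
\]
\end{lemma}

\begin{proof}
We fix $k$ and use induction on $e(H)$. If $H$ has no edges, then $j=0$ and $\nu(H)\le n^k$.

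Otherwise, every embedding $\varphi$ is completed in some round $t\le m$, with $\varphi(x)=u_t$ and $\varphi(y)=v_t$ for some edge $xy$ of $H$. Let $\nu_{xy}$ be the expected number of embeddings completed by the ordered pair $(x,y)$. It suffices to bound each $\nu_{xy}$.

\emph{Case 1: $H-xy$ has no independent set of size $k+1$.} The map $\varphi$ embeds $H-xy$ into $G_{t-1}^s$. Given the past, any such embedding satisfies $\varphi(x)=u_t$ and $\varphi(y)\in S_t$ with probability $s/(n(n-1))\le2s/n^2$. Summing over $t$ gives $\nu_{xy}\le2p\,\nu(H-xy)$, and the induction hypothesis finishes this case.

\emph{Case 2: $H-xy$ has an independent set of size $k+1$.} This set contains $x$ and $y$ and omits $j-1$ vertices, so $1\le\deg_H(y)\le j$. Since $\varphi(y)=v_t$, the map $\varphi$ is determined by $t$ and its restriction to $H-y$. That restriction is an embedding into $G_{t-1}^s$. Given the past, any such embedding sends $x$ to $u_t$ with probability $1/n$. Summing over $t$ and applying the induction hypothesis to $H-y$, we get
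\[
 \nu_{xy}\le\frac mn\,\nu(H-y)
 =O_H\Bigl(qp\cdot n^kq^{j-1}p^{\,e(H)-j-\binom{j-1}2}\Bigr)
 =O_H\Bigl(n^kq^jp^{\,e(H)-\binom j2}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor M_d/\omega\rfloor$. We may assume $m\ge1$, and we know that $p=o(1)$. Choose $j$ with $T_j=M_d$, and apply Lemma~\ref{lem:count} to $K_d$ with $k=d-j$. By \eqref{eq:mu}, every strategy satisfies
\[
 \Prob(K_d\subseteq G_m^s)\le\nu(K_d)=O_d\bigl(q^jn^{d-j}p^{r_j}\bigr)=O_d(\omega^{-r_j})=o(1).\qedhere
\]
\end{proof}

\bigskip
The hypothesis of Theorem~\ref{thm:upper} enters only through \eqref{eq:small}, which keeps the lists short. For $d\ge5$ it can fail when $s$ is small, and we make no claim about the conjecture of \cite{AK} in that range.

\end{document}
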